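\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ty}[1]{\langle #1\rangle}

\title{Products of elements of finite order in \\
topological full groups of \'etale groupoids
\thanks{2020 Mathematics Subject Classification: 37B05, 22A22, 20F38}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matui proved that, for an almost finite groupoid, every element of index zero in the topological full group is a product of four elements of finite order. We determine the optimal form of this theorem. Three elementary elements, or five involutions, always suffice, and neither number can be lowered. For minimal groupoids the optimal numbers are two and three, and every element of index zero and infinite order is the product of an element of order two and an element of any prescribed order $q\geq3$. The upper bounds also hold for minimal, essentially principal, purely infinite groupoids and for principal amenable groupoids. In the last class, an element is a product of two elements of finite order exactly when its index vanishes in the homology of the reduction to its support.
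\end{abstract}

\section{Introduction}

The topological full group $[[G]]$ of an \'etale groupoid $G$ on a compact totally disconnected space is linked to the homology of $G$ by the index map $I:[[G]]\to H_1(G)$. The simplest members of $\ker I$ are the elementary elements, which cyclically permute the levels of finitely many clopen towers. When $G$ is principal, these are just the elements of finite order. This paper asks how many of them are needed to write an arbitrary element of $\ker I$.

H. Matui \cite{M12} introduced almost finite groupoids and proved that, for an essentially principal almost finite groupoid, every $\gamma\in\ker I$ has the form $\gamma_1\gamma_2\gamma_3\gamma_4$ with $\gamma_1,\gamma_2^2,\gamma_3,\gamma_4$ elementary (\cite[Theorem 7.13]{M12}). For minimal actions of $\Z$ he had earlier obtained two elementary factors (\cite[Lemma 4.1]{M06}). Later work on $\ker I$ has centred on generation by transpositions and on the AH conjecture (\cite{M15,M16,N,NO}), which X. Li \cite{L} proved for minimal groupoids with comparison. That work is concerned with generators and not with the number of factors. As far as we know, four has remained the best bound for almost finite groupoids.

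We prove that when $G$ is almost finite, every $\gamma\in\ker I$ is a product of three elementary elements, the first of which is an involution, and hence a product of five involutions (Theorem \ref{three}). Both numbers are optimal. Three factors of finite order are needed for a free action of $\Z^2$, and five involutions for a free action of a nilpotent group (Propositions \ref{ex3} and \ref{ex5}). When $G$ is also minimal, the optimal numbers drop to two elementary elements and three involutions. Moreover, if $\gamma$ has infinite order, the two factors can be given orders $2$ and $q$ for any $q\geq3$ (Corollary \ref{minimal}). Principality is not required for these results.

The proofs work for a larger class of groupoids, which contains the minimal, essentially principal, purely infinite ones and all principal amenable ones. For principal amenable groupoids, and so for all free actions of countable amenable groups on Cantor sets, we obtain the exact number of factors for each element: three suffice for every $\gamma\in\ker I$, and two suffice if and only if the index of $\gamma$ already vanishes in $H_1(G|\supp\gamma)$ (Corollary \ref{exact}). The amenable case, and nothing else in the paper, uses a recent cancellation theorem of C. Liu, X. Ma and J. Wu \cite{LMW}. Minimality and comparison alone give no bound at all (Remark \ref{free}).

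For measurable and Borel full groups, where no homological obstruction is present, factorizations into periodic transformations and into three involutions go back to V. V. Ryzhikov \cite{Ry1,Ry2}. Factorizations of aperiodic automorphisms into two factors with prescribed periods were obtained by B. D. Miller \cite{BM}. From \cite[Section 7]{M12} we take the ideas of collapsing an elementary subgroupoid and of representing a $2$-chain by $3$-cycles. The new point is that the auxiliary cycles need not form a separate factor. They can be cut out of the orbits of $\gamma$ itself, provided that room for them is set aside before the $2$-chain is chosen.

Here is an outline of the paper. Section 2 fixes notation. Section 3 describes how products of elementary elements behave under first return maps. In Section 4 we isolate the property of $G$ that we need (Definition \ref{ne}) and verify it for the three classes above. The factorization theorems (Theorems \ref{three}, \ref{two} and \ref{orders}) are proved in Section 5. Section 6 gives the lower bounds and collects the consequences.

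\section{Preliminaries}

Throughout, $G$ is a second countable, locally compact Hausdorff \'etale groupoid whose unit space $X=G^{(0)}$ is non-empty, compact and totally disconnected. We use the terminology of \cite{M12}. In particular, a $G$-set is a subset on which the range map $r$ and the source map $s$ are injective, $G(x)$ is the orbit of $x$, and $G|S$ is the reduction to $S$. A subset of $X$ is $G$-full if it meets every orbit. An elementary subgroupoid is a compact open principal subgroupoid $K$ containing $X$. Its orbits are finite, and some clopen set meets each of them exactly once (\cite[Lemma 4.7]{M12}).

The groupoid $G$ is almost finite if for every compact $C\subset G$ and $\ep>0$ there is an elementary subgroupoid $K$ with $\lvert CKx\setminus Kx\rvert<\ep\lvert K(x)\rvert$ for all $x\in X$. A minimal groupoid on a Cantor set is purely infinite if, for all non-empty clopen $A,B\subset X$, some compact open $G$-set has source $A$ and range contained in $B$ (see \cite[Section 4]{M15}).

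We take $[[G]]$ to be the group of compact open $G$-sets $\gamma$ with $s(\gamma)=r(\gamma)=X$. For essentially principal $G$ this is the group of homeomorphisms considered in \cite{M12}. We write $\gamma x$ for the arrow of $\gamma$ with source $x$, and $\gamma(x)$ for the range of this arrow. The support of $\gamma$ is the clopen set $\supp\gamma=s(\gamma\setminus X)=r(\gamma\setminus X)$. By an involution we mean an element whose square is $1$, and we put $[\gamma,\eta]=\gamma\eta\gamma^{-1}\eta^{-1}$.

The group $H_1(G)$ is the quotient of $\{f\in C_c(G,\Z)\mid s_*(f)=r_*(f)\}$ by the subgroup generated by the functions
\[
1_U-1_{UV}+1_V,
\]
where $U,V$ are compact open $G$-sets with $s(U)=r(V)$. Here $\pi_*$ denotes summation over the fibres of an \'etale map $\pi$. The index map is the homomorphism $I(\gamma)=[1_\gamma]$ (\cite[Lemma 7.3]{M12}).

It is convenient to have spare copies of $X$. Let $\widetilde G$ be the product of $G$ with the full equivalence relation $\N\times\N$. Its unit space is $\widetilde X=X\times\N$, and we identify $G$ with the reduction to $X\times\{1\}$. Let $\Gamma$ be the group of open $\widetilde G$-sets $\gamma$ such that $s(\gamma)=r(\gamma)=\widetilde X$ and $\gamma\setminus\widetilde X$ is compact. A compact open $\widetilde G$-set whose source and range coincide is regarded as an element of $\Gamma$ by adding units. Thus $[[G]]$ is the subgroup of elements supported in $X$.

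Two compact open subsets of $\widetilde X$ have the same type if they are the source and the range of a compact open $\widetilde G$-set. The types $\ty{A}$ form a semigroup under disjoint union, and $\ty{A}\leq\ty{B}$ means that $A$ has the type of a compact open subset of $B$ (see \cite{ABBL}). If $B\subset X$ is clopen and $G$-full, then $\ty{X}\leq k\ty{B}$ for some $k$, by compactness. For an elementary subgroupoid $K$ and finitely many clopen sets $A_i,B_j\subset X$, we have
\begin{equation}\label{count}
\sum_i\lvert A_i\cap K(x)\rvert\leq\sum_j\lvert B_j\cap K(x)\rvert
\ \text{ for all }x\in X
\quad\Longrightarrow\quad
\sum_i\ty{A_i}\leq\sum_j\ty{B_j}.
\end{equation}
This is \cite[Lemma 6.1 (2)]{M12} applied to $K\times\{1,\dots,k\}^2$ for large $k$. The case $K=X$ is allowed.

\section{Elementary elements and first return maps}

Nothing in this section requires an assumption on $G$.

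\begin{df}
Let $\gamma\in\Gamma$.
\begin{enumerate}
\item A point $x\in\widetilde X$ is regular of period $n$ if its $\gamma$-orbit has exactly $n$ points and the arrow $\gamma^nx$ is a unit.
\item We call $\gamma$ elementary if every point is regular. If in addition all points of $\supp\gamma$ have period $d$, we call $\gamma$ a $d$-cycle.
\item For $p\geq2$, we let $\cP_p$ be the set of products $\alpha\beta$ in which $\alpha,\beta\in\Gamma$ are elementary and every orbit of $\alpha$ has at most $p$ points.
\end{enumerate}
\end{df}

For essentially principal $G$, (2) agrees with \cite[Definition 7.6]{M12}. If the isotropy groups of $G$ are torsion-free, the elementary elements are exactly those of finite order. The set $\cP_p$ is invariant under conjugation, and for $p=2$ the factor $\alpha$ is an involution.

The regular points of period $n$ form an open set. Hence the support of an elementary $\gamma$ is a finite disjoint union of towers
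\[
A\sqcup\gamma(A)\sqcup\dots\sqcup\gamma^{n-1}(A),
\]
where the base $A$ is a compact open set of points of period $n$. The towers can be chosen so that each level lies inside or outside a given clopen set. For a $d$-cycle we may instead use a single tower, whose base we call a base of the cycle. Permuting the levels of a tower by means of powers of $\gamma$ embeds the symmetric group $S_n$ in $\Gamma$. The image consists of elementary elements, and a level fixed by a permutation lies outside the support of its image. Since every permutation is a product of two involutions, an elementary $\gamma$ is a product of two elementary involutions supported in $\supp\gamma$. By \cite[Lemma 7.3]{M12}, elementary elements of $[[G]]$ therefore lie in $\ker I$.

\begin{lem}\label{move}
Let $\eta\in\Gamma$, and let $\sigma,\sigma'$ be $d$-cycles supported outside $\supp\eta$ which have bases of the same type. Then $\eta\sigma$ and $\eta\sigma'$ are conjugate in $\Gamma$.
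\end{lem}
\begin{proof}
If $\sigma$ and $\sigma'$ have disjoint supports, conjugate by a $2$-cycle which exchanges the two towers level by level. In general, compare both with a third copy placed on unused copies of $X$.
\end{proof}

\begin{df}
A compact open set $Y\subset\widetilde X$ is a section for $\gamma\in\Gamma$ if for every non-regular point $x$ there is $n\geq1$ with $\gamma^n(x)\in Y$.
\end{df}

By compactness the times $n$ can be bounded, so a non-regular orbit meets $Y$ with bounded gaps in both directions. Every $y\in Y$ thus has a first return time $h(y)\geq1$, the function $h$ is locally constant, and the arrows $\gamma^{h(y)}y$ define an element $\gamma_Y\in\Gamma$ supported in $Y$. We call $\{\gamma^i(y)\mid0\leq i<h(y)\}$ the column over $y$ and $h(y)$ its height. The union of the columns is compact, open and $\gamma$-invariant, and all points outside it are regular. A compact open set containing a section is a section. Every compact open set is a section for an elementary element.

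\begin{lem}\label{return}
Let $Y$ be a section for $\gamma\in\Gamma$.
\begin{enumerate}
\item $\gamma$ is elementary if and only if $\gamma_Y$ is elementary.
\item A compact open set $Y'\subset Y$ is a section for $\gamma$ if and only if it is a section for $\gamma_Y$. In that case $(\gamma_Y)_{Y'}=\gamma_{Y'}$.
\item If $\eta\in\Gamma$ is supported in $Y$, then $Y$ is a section for $\eta\gamma$ and $(\eta\gamma)_Y=\eta\gamma_Y$. In particular, $\gamma_Y^{-1}\gamma$ is elementary.
\end{enumerate}
\end{lem}
\begin{proof}
A point of $Y$ is regular for $\gamma$ if and only if it is regular for $\gamma_Y$. This gives (1) and (2). For (3), note that $\eta\gamma$ and $\gamma$ have the same arrow at $x$ whenever $\gamma(x)\notin Y$. So the orbits missing $Y$ are unchanged, and any other trajectory is unchanged until the step at which it enters $Y$, where $\eta$ is applied. The last assertion follows from (1) with $\eta=\gamma_Y^{-1}$.
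\end{proof}

\begin{lem}\label{insert}
Let $\gamma\in\Gamma$ and $p\geq2$.
\begin{enumerate}
\item If $\gamma\in\cP_p$, then the two factors can be chosen with support in $\supp\gamma$.
\item Suppose that $Y$ is a section for $\gamma$ and $\gamma_Y\in\cP_p$. Then $u\gamma\in\cP_p$ for every elementary involution $u$ supported outside $Y$. In particular, $\gamma\in\cP_p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\gamma=\alpha\beta$ and $S=\supp\gamma$. Lemma \ref{return} (3) applied to $\alpha=\gamma\beta^{-1}$ gives $\alpha_S=\gamma\,(\beta^{-1})_S$. Both $\alpha_S$ and $(\beta^{-1})_S$ are elementary, and the orbits of $\alpha_S$ have at most $p$ points.

(2) Write $\gamma_Y=\alpha\beta$ with $\alpha,\beta$ supported in $Y$. Then $(\alpha^{-1}\gamma)_Y=\beta$, so $\alpha^{-1}\gamma$ is elementary. As $u$ and $\alpha$ have disjoint supports, $u\gamma=(u\alpha)(\alpha^{-1}\gamma)$ belongs to $\cP_p$.
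\end{proof}

By (1), an element of $[[G]]\cap\cP_p$ always has a factorization within $[[G]]$.

\section{Nearly elementary groupoids}

The following definition is in the spirit of the almost elementariness of Ma and Wu \cite{MW}, which also unifies almost finiteness and pure infiniteness. Our formulation is adapted to groupoids that need not be minimal.

\begin{df}\label{ne}
We say that $G$ is nearly elementary if the following hold.
\begin{enumerate}
\item[(N1)] For every compact open $C\subset G$, every $G$-full clopen $B\subset X$ and every $n\in\N$, there is an elementary subgroupoid $K$ with $n\ty{s(C\setminus K)}\leq\ty{B}$.
\item[(N2)] Every non-empty closed $G$-invariant subset of $X$ contains a point with trivial isotropy.
\end{enumerate}
\end{df}

\subsection{Almost finite and purely infinite groupoids}

\begin{prop}\label{classes}
If $G$ is almost finite, or if $G$ is minimal, essentially principal and purely infinite, then $G$ is nearly elementary.
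\end{prop}
\begin{proof}
Let $G$ be almost finite and let $C,B,n$ be given. Write $C$ as a union of $l$ compact open $G$-sets. Choose compact open $G$-sets $V_1,\dots,V_m$ whose sources cover $X$ and whose ranges lie in $B$. Apply almost finiteness to $C'=C\cup V_1\cup\dots\cup V_m$ and $\ep=1/(m(nl+1))$ to get $K$. Every $G$-set $V\subset C'$ satisfies
\[
\lvert s(V\setminus K)\cap K(x)\rvert=\lvert VKx\setminus Kx\rvert<\ep\lvert K(x)\rvert.
\]
Hence $\lvert s(C\setminus K)\cap K(x)\rvert\leq l\ep\lvert K(x)\rvert$ and
\[
\lvert K(x)\rvert\leq\sum_{j=1}^m\lvert s(V_j)\cap K(x)\rvert
\leq m\lvert B\cap K(x)\rvert+m\ep\lvert K(x)\rvert.
\]
The latter gives $\lvert B\cap K(x)\rvert\geq nl\ep\lvert K(x)\rvert$, and (N1) follows from \eqref{count}. A non-empty closed invariant set contains a minimal one. The reduction to the latter is minimal and almost finite, and so has a point with trivial isotropy by \cite[Remark 6.6]{M12}. This proves (N2).

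In the purely infinite case $n\ty{X}\leq\ty{B}$, so $K=X$ works in (N1). Condition (N2) follows from minimality and \cite[Proposition 3.1]{Re}.
\end{proof}

\subsection{Amenable groupoids}

Recall that $G$ is (topologically) amenable if for every compact $C\subset G$ and $\ep>0$ there is a non-negative $f\in C_c(G,\R)$ with $r_*(f)=1$ and
\[
\sum_{r(h)=r(g)}\lvert f(h)-f(g^{-1}h)\rvert<\ep\qquad(g\in C).
\]
Amenability passes to open subgroupoids, and it holds for transformation groupoids of amenable groups (\cite{AR}). We need the following result, whose proof builds on a method of E. Glasner and C. Liu \cite{GL}.

\begin{thm}[{\cite[Theorem B]{LMW}}]\label{cancel}
If $G$ is amenable and two types $a,b$ satisfy $3a\leq2b$, then $a\leq b$.
\end{thm}

Minimality is not assumed in this theorem. By iteration, $3^ka\leq2^kb$ implies $a\leq b$. For minimal groupoids on a Cantor set, the next proposition also follows from the dichotomy of G. Elek and \'A. Tim\'ar \cite{ET}. The first step of its proof is a version of their randomized tilings, obtained here by the familiar device of taking the least element in a random order.

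\begin{prop}\label{amenable}
If $G$ is principal and amenable, then $G$ is nearly elementary.
\end{prop}
\begin{proof}
Only (N1) needs proof. Enlarging $C$, we may assume that $C=C^{-1}\supset X$ and that $C$ is a union of $l$ compact open $G$-sets. Choose $k$ with $2(l+1)\ty{X}\leq2^k\ty{B}$ and put $N=3^kn$. By Theorem \ref{cancel}, it is enough to find $K$ with
\begin{equation}\label{goal}
N\ty{s(C\setminus K)}\leq2(l+1)\ty{X}.
\end{equation}

Take $f$ as in the definition of amenability with $\ep$ small, approximate it by a locally constant rational function, and clear denominators. Since $G$ is principal, we obtain a non-negative $f\in C_c(G,\Z)$ for which the finite sets
\[
A_x=\{(s(h),j)\in X\times\N\mid r(h)=x,\ j\leq f(h)\}
\]
are non-empty and satisfy $2Nl\,\lvert A_{r(g)}\triangle A_{s(g)}\rvert\leq\lvert A_{r(g)}\cup A_{s(g)}\rvert$ for $g\in C$. Let $F$ be the support of $f$. The compact set $F^{-1}CF\setminus X$ contains no isotropy, so some finite clopen partition of $X$ separates the two ends of each of its arrows. For $j\leq\max f$, colour $(x,j)$ by $j$ together with the piece containing $x$. Distinct points of $A_{r(g)}\cup A_{s(g)}$ then have distinct colours when $g\in C$.

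Given a linear order on the colours, write the point of $A_x$ of least colour as $(s(\theta(x)),j(x))$ with $r(\theta(x))=x$. The maps $\theta:X\to G$ and $j:X\to\N$ are continuous. The arrows $\theta(x)\theta(y)^{-1}$, where $x$ and $y$ select the same point, therefore form an elementary subgroupoid. An arrow $g\in C$ lies outside it for a proportion $\lvert A_{r(g)}\triangle A_{s(g)}\rvert/\lvert A_{r(g)}\cup A_{s(g)}\rvert$ of the orders. Listing each order twice, we get elementary subgroupoids $K_1,\dots,K_{2m}$ such that the sets $E_i=s(C\setminus K_i)=r(C\setminus K_i)$ satisfy
\begin{equation}\label{average}
N\sum_{i=1}^{2m}1_{E_i}\leq m.
\end{equation}

Extend $K_i$ and $E_i$ periodically to all $i\geq1$. Define clopen sets by $Z_0=X$,
\[
Z_i=\{x\in Z_{i-1}\mid
\lvert K_i(x)\cap Z_{i-1}\rvert<N\lvert K_i(x)\cap Z_{i-1}\cap E_i\rvert\}
\]
and $R_i=Z_{i-1}\setminus Z_i$. Each set $K_i(x)\cap Z_{i-1}$ lies entirely in $Z_i$ or entirely in $R_i$. Thus \eqref{count} yields
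\[
\ty{Z_i}\leq N\ty{Z_i\cap E_i}\quad\text{and}\quad N\ty{R_i\cap E_i}\leq\ty{R_i}.
\]
Summing the first inequality over $2mt<i\leq2m(t+1)$ and using \eqref{average}, we get $2m\ty{Z_{2m(t+1)}}\leq m\ty{Z_{2mt}}$. Hence $2^tm\ty{Z_{2mt}}\leq m\ty{X}$ for all $t$. Choose $e$ with $m\leq2^e$, then $t$ with $2^t\geq3^eN$, and put $J=2mt$. Theorem \ref{cancel} gives $N\ty{Z_J}\leq\ty{X}$.

Now set
\[
K=X\cup\bigcup_{i=1}^JK_i|R_i,\qquad D=Z_J\cup\bigcup_{i=1}^J(R_i\cap E_i).
\]
Then $K$ is an elementary subgroupoid and $N\ty{D}\leq2\ty{X}$. Every $g\in C\setminus K$ has an end in $D$. Indeed, suppose that neither end lies in $Z_J$, and let $i$ be least such that $R_i$ contains an end. Both ends lie in $Z_{i-1}$, so $g\in K_i$ would force $g\in K_i|R_i$. Therefore $g\notin K_i$, and the end in $R_i$ belongs to $E_i$. It follows that $s(C\setminus K)\subset D\cup s(DC)$. This set has type at most $(l+1)\ty{D}$, which proves \eqref{goal}.
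\end{proof}

\subsection{Reserving orbit segments}

The next lemma sets aside pieces of $\gamma$-orbits over a $G$-full set. It is the only place where (N2) is used.

\begin{lem}\label{marker}
Suppose that $G$ satisfies (N2). Let $\gamma\in[[G]]$ and $d,L\in\N$. If $d\geq2$, assume that $\supp\gamma^{(d-1)!}$ is $G$-full. Then there are disjoint clopen sets $B_0,B_1$ with $G$-full union $B$ such that the following hold.
\begin{enumerate}
\item The $\gamma$-orbit of each point of $B$ has at least $d$ points. The points of $B_0$ are regular of period at most $L$, and the $\gamma$-orbit of each point of $B_1$ has more than $L$ points.
\item The sets $P(x)=\{x,\gamma(x),\dots,\gamma^L(x)\}$, $x\in B$, are mutually disjoint.
\item Put $T=\gamma(B)\cup\dots\cup\gamma^L(B)$ and $Z=X\setminus T$. Then $Z$ contains $B_1\cup\gamma^{L+1}(B_1)$, it is a section for $\gamma$, and $I(\gamma_Z)=I(\gamma)$.
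\end{enumerate}
\end{lem}
\begin{proof}
Let $O\subset X$ be the open set of points whose $\gamma$-orbit has at least $d$ points and is either regular or of size greater than $L$. We claim that $O$ is $G$-full. Otherwise (N2) provides a $G$-orbit with trivial isotropy which misses $O$. All periodic points in it are regular, so all $\gamma$-orbits in it have fewer than $d$ points. Then $d\geq2$ and this $G$-orbit misses $\supp\gamma^{(d-1)!}$, a contradiction.

Every point of $O$ has a clopen neighbourhood in $O$ on which the sets $P(x)$ are mutually disjoint. By compactness, finitely many such neighbourhoods $O_1,\dots,O_k$ have $G$-full union. Put
\[
O_j'=O_j\setminus\bigcup_{\lvert i\rvert\leq L}\gamma^i(O_1'\cup\dots\cup O_{j-1}')
\]
and $B=\bigcup_jO_j'$. Then (2) holds. The set $B$ meets every $\gamma$-orbit that meets $\bigcup_jO_j$, so it is $G$-full. The two alternatives in (1) are open conditions, and they split $B$ into clopen sets $B_0$ and $B_1$.

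Let $x\in B_1$. If $x$ or $\gamma^{L+1}(x)$ were equal to $\gamma^i(x')$ with $x'\in B$ and $1\leq i\leq L$, then $P(x)$ would meet $P(x')$. So $x=x'$, and $x$ would have period at most $L$. This proves the first assertion of (3). A point of $T$ is therefore regular or enters $Z$ within $L$ steps, and so $Z$ is a section. Finally, $\gamma_Z^{-1}\gamma$ is elementary by Lemma \ref{return} (3), whence $I(\gamma_Z)=I(\gamma)$.
\end{proof}

\section{Factorizations in the kernel of the index map}

In this section $G$ is nearly elementary. We first show that an element of $\ker I$ becomes a product of two elementary elements once a small cycle is adjoined. We then absorb this cycle in three different ways.

\subsection{Adjoining a small cycle}

Let $K\subset G$ be an elementary subgroupoid and put $\widetilde K=K\times\N\times\N$. Every element of $\Gamma$ contained in $\widetilde K$ is elementary. Fix a clopen set meeting each $K$-orbit once, and let $\theta(x)\in K$ be the arrow from this set to $x$. The formula
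\[
\rho(g,i,j)=\theta(r(g))^{-1}g\,\theta(s(g))
\]
defines an \'etale homomorphism $\rho:\widetilde G\to G$ with $\rho^{-1}(X)=\widetilde K$. For $\eta\in\Gamma$, define a function $c_K(\eta)$ on $G\setminus X$ by
\[
c_K(\eta)(g)=\lvert\eta\cap\rho^{-1}(g)\rvert.
\]
It is additive on products of elements with disjoint supports. Essentially the same function appears in \cite[Lemmas 7.4 and 7.11]{M12}, and the next lemma is a relative of \cite[Lemma 7.12]{M12}.

\begin{lem}\label{coset}
If $\eta,\eta'\in\Gamma$ satisfy $c_K(\eta)=c_K(\eta')$, then $\eta=\alpha\beta$, where $\alpha$ is conjugate to $\eta'$ and $\beta$ is elementary.
\end{lem}
\begin{proof}
Choose $W=X\times\{1,\dots,k\}$ containing both supports, and put $U=\eta W$ and $U'=\eta'W$. The function $f=\rho_*(1_U)-\rho_*(1_{U'})$ is supported in $X$. Hence $f=s_*(f)=\rho_*(1_W)-\rho_*(1_W)=0$. So $\rho|U$ and $\rho|U'$ are finite coverings of the same compact totally disconnected space, with fibres of equal cardinality. Both are trivial over the pieces of a finite clopen partition, and therefore there is a homeomorphism $\phi:U'\to U$ with $\rho\circ\phi=\rho$.

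For $g\in U'$, the definition of $\rho$ gives $\phi(g)=k_1(g)\,g\,k_2(g)$ with $k_1(g),k_2(g)\in\widetilde K$ depending continuously on $g$. As $g$ runs through $U'$, the source and the range of $k_i(g)$ each run through $W$ exactly once. Thus $\kappa_i=k_i(U')$ is an element of $\Gamma$ contained in $\widetilde K$, and
\[
\eta=\kappa_1\eta'\kappa_2=(\kappa_1\eta'\kappa_1^{-1})(\kappa_1\kappa_2).\qedhere
\]
\end{proof}

\begin{prop}\label{key}
Let $\gamma\in\ker I$, let $B\subset X$ be a $G$-full clopen set and let $d\in\{2,3\}$. There exist a section $Y_0\subset\supp\gamma$ for $\gamma$ and a $d$-cycle $\sigma\in\Gamma$ supported outside $X$ such that
\[
\ty{Y_0}\leq\ty{B},\qquad\ty{\supp\sigma}\leq\ty{B},
\]
and $\gamma_Y\sigma\in\cP_{5-d}$ for every clopen set $Y$ with $Y_0\subset Y\subset X$. In particular, $\gamma\sigma\in\cP_{5-d}$.
\end{prop}
\begin{proof}
As $I(\gamma)=0$, we can write
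\begin{equation}\label{fill}
1_\gamma=\sum_{i=1}^m\ep_i(1_{U_i}-1_{U_iV_i}+1_{V_i})
\end{equation}
with $\ep_i=\pm1$ and compact open $G$-sets satisfying $s(U_i)=r(V_i)$. Let $C$ be the union of $\gamma^{-1}$ and all the sets $V_i$ and $U_iV_i$. By (N1) there is an elementary subgroupoid $K$ such that $E=s(C\setminus K)$ satisfies $4m\ty{E}\leq\ty{B}$.

Put $Y_0=r(\gamma\setminus K)\subset E\cap\supp\gamma$. Suppose that $x\in X$ and that $\gamma^j(x)\notin Y_0$ for all $j\geq1$. Then all the arrows $\gamma^jx$ lie in $K$, which is principal and has finite orbits, so $x$ is regular. Hence $Y_0$ is a section. For $y\in Y_0$, the arrow $\gamma_{Y_0}y$ is a product $g_h\cdots g_1$ of arrows of $\gamma$ with $g_1,\dots,g_{h-1}\in K$ and $g_h\notin K$. Its image under $\rho$ is $\rho(g_h)$, and $y\mapsto g_h$ is a bijection from $Y_0$ to $\gamma\setminus K$. Therefore $c_K(\gamma_{Y_0})=c_K(\gamma)$.

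Replace $V_i$ by $V_iE$ and $U_i$ by $U_i\,r(V_iE)$. The arrows discarded from $V_i$ and $U_iV_i$ lie in $K$, and hence so do those discarded from $U_i$. Thus \eqref{fill} remains true outside $K$, and now the sources of $U_i$, $V_i$ and $U_iV_i$ have type at most $\ty{E}$.

Put $\Delta(U)=1_U+1_{U^{-1}}$ and $\Delta(U,V)=1_U+1_V+1_{(UV)^{-1}}$. Then
\begin{align*}
1_U-1_{UV}+1_V&=\Delta(U,V)-\Delta(UV),\\
-(1_U-1_{UV}+1_V)&=\Delta(V^{-1},U^{-1})-\Delta(U)-\Delta(V).
\end{align*}
For distinct $i,j,k\geq2$, the function $\Delta(U)$ is the projection to $G$ of the $2$-cycle $(U,j,i)\cup(U^{-1},i,j)$. Likewise $\Delta(U,V)$ is the projection of the $3$-cycle $(V,j,i)\cup(U,k,j)\cup((UV)^{-1},i,k)$. Apply this to every term of \eqref{fill} and of its negative, using new labels each time. We obtain $2$-cycles $\sigma_2^\pm$ and $3$-cycles $\sigma_3^\pm$, supported outside $X$ and with supports of type at most $4m\ty{E}$, such that
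\[
\pm c_K(\gamma)=c_K(\sigma_3^\pm)-c_K(\sigma_2^\pm).
\]
In other words, $c_K(\gamma_{Y_0}\sigma_2^+)=c_K(\sigma_3^+)$ and $c_K(\gamma_{Y_0}\sigma_3^-)=c_K(\sigma_2^-)$. Let $\sigma=\sigma_2^+$ if $d=2$ and $\sigma=\sigma_3^-$ if $d=3$. By Lemma \ref{coset}, $\gamma_{Y_0}\sigma\in\cP_{5-d}$.

If $Y_0\subset Y\subset X$, then $Y_0\cup\supp\sigma$ is a section for $\gamma_Y\sigma$ with first return map $\gamma_{Y_0}\sigma$. Lemma \ref{insert} (2) completes the proof.
\end{proof}

\subsection{Three factors and two factors}

\begin{thm}\label{three}
Suppose that $G$ is nearly elementary. Every $\gamma\in\ker I$ can be written as $\gamma_1\gamma_2\gamma_3$, where $\gamma_1,\gamma_2,\gamma_3\in[[G]]$ are elementary and $\gamma_1^2=1$. In particular, $\gamma$ is a product of five elementary involutions.
\end{thm}
\begin{proof}
Apply Lemma \ref{marker} with $d=L=1$, so that $T=\gamma(B)$ is $G$-full. The element $\kappa=\gamma_Z^{-1}\gamma$ is the $2$-cycle exchanging $x$ and $\gamma(x)$ for $x\in B_1$. In particular $\kappa_T=1$. Apply Proposition \ref{key} to $\gamma_Z$ and the set $T$, with $d=3$. By Lemma \ref{move}, we may move the resulting $3$-cycle $\sigma$ into $T$ and still have $\gamma_Z\sigma\in\cP_2$. Now
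\[
\gamma=(\gamma_Z\sigma)(\sigma^{-1}\kappa),
\]
and $\sigma^{-1}\kappa$ is elementary because $(\sigma^{-1}\kappa)_T=\sigma^{-1}$ (Lemma \ref{return}). The two factors of $\gamma_Z\sigma$ can be taken in $[[G]]$ by Lemma \ref{insert} (1).
\end{proof}

\begin{thm}\label{two}
Suppose that $G$ is nearly elementary and let $\gamma\in\ker I$.
\begin{enumerate}
\item If $\supp\gamma$ is $G$-full, then $\gamma=\alpha\beta$ with $\alpha,\beta\in[[G]]$ elementary.
\item If $\supp\gamma^2$ is $G$-full, then one can also arrange that $\alpha^2=1$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $d=2$ in case (1) and $d=3$ in case (2). We show that $\gamma\in\cP_{5-d}$. Apply Lemma \ref{marker} with $L=d+2$, and then Proposition \ref{key} to $\gamma_Z$, $B$ and $d$. We get a $d$-cycle $\sigma$ supported outside $X$ with $\gamma_Z\sigma\in\cP_{5-d}$. Choose a clopen set $A\subset B$ of the same type as a base of $\sigma$.

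Let $u$ be the $2$-cycle formed by the arrows of $\gamma^{d+1}$ with source in $\gamma(B_1)$ and their inverses. It exchanges $\gamma(x)$ and $\gamma^{d+2}(x)$ for $x\in B_1$. Put $\gamma'=u\gamma$. For $x\in B_1$ we have $\gamma'x=\gamma^{d+2}x$, while the skipped points $\gamma(x),\dots,\gamma^{d+1}(x)$ form a regular $\gamma'$-orbit. All other arrows of $\gamma$ are unchanged. Hence $Z$ is a section for $\gamma'$ and $\gamma'_Z=\gamma_Z$.

For every $x\in B$, whether it lies in $B_0$ or in $B_1$, the $d$ points $\gamma^2(x),\dots,\gamma^{d+1}(x)$ are distinct and lie on one regular $\gamma'$-orbit contained in $T$. Different points $x$ give different orbits. So
\[
Z'=Z\cup\gamma^2(A)\cup\dots\cup\gamma^{d+1}(A)
\]
is a section for $\gamma'$, and $\gamma'_{Z'}=\gamma_Z\sigma'$, where $\sigma'$ is a $d$-cycle supported in $T$ with base $\gamma^2(A)$. By Lemma \ref{move}, $\gamma'_{Z'}\in\cP_{5-d}$. The support $\gamma(B_1)\cup\gamma^{d+2}(B_1)$ of $u$ is disjoint from $Z'$. Lemma \ref{insert} (2) now gives $\gamma=u\gamma'\in\cP_{5-d}$.
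\end{proof}

\subsection{Factors of prescribed orders}

Fix $q\geq3$. Let $c$ be a cyclic permutation of a finite set and let $F$ be a non-empty subset. By the gaps of $F$ we mean the first return times of the points of $F$ to $F$ under $c$. The next lemma rests on the standard correspondence between factorizations of a cycle and plane trees, which we express by substitutions.

\begin{lem}\label{gaps}
For every $m\in\N$ there is $\nu(m)\geq2$ with the following property. Suppose that $\lvert F\rvert\leq m$ and that all gaps of $F$ are at least $\nu(m)$, except that one gap may equal $1$ when $\lvert F\rvert\geq2$. Then $c=ab$, where $a^2=1$, $b$ has order $q$, and $a$ fixes every point of $F$.
\end{lem}
\begin{proof}
Given a factorization $c=ab$ of a cyclic permutation with $a^2=1$ and $b$ of order $q$, read the points in the cyclic order of $c$, writing $0$ for a fixed point of $a$ and $1$ for any other point. Call the cyclic words so obtained admissible. The word $0^q$ is admissible.

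Let $x$ be a fixed point of $a$ and let $j\in\{1,q\}$. Add new points $y_1,\dots,y_j$, and replace $a$ by $(x\ y_1)a$ and $b$ by $b\,(y_1\ \cdots\ y_j)$. The new product is the cycle obtained from $c$ by inserting $y_1,\dots,y_j$ just before $x$. So admissibility is preserved by the substitutions
\[
0\to11\qquad\text{and}\qquad0\to10^{q-1}1.
\]
Applying the second one $i$ times turns a single $0$ into a word of length $1+iq$ with at least $i+1$ zeros. Following this by at most $q-1$ applications of the first one, we can turn a single $0$ into a word of any length $\geq q^2$.

Expand the third letter of $0^q$ to get an admissible word $00w$ in which $w$ has at least $2m$ zeros. Let $\lambda$ be its length and put $\nu(m)=\lambda+q^2$. Mark $\lvert F\rvert$ of its zeros, including the first two letters if a gap $1$ is required, in such a way that every other gap contains an unmarked zero. These other gaps have length at most $\lambda$. By expanding one unmarked zero in each, we can give them arbitrary lengths $\geq\nu(m)$.
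\end{proof}

\begin{thm}\label{orders}
Suppose that $G$ is nearly elementary. Let $\gamma\in\ker I$ be such that $\supp\gamma^k$ is $G$-full for every $k\in\N$. Then for every $q\geq3$ there are elementary $\alpha,\beta\in[[G]]$ of orders $2$ and $q$ with $\gamma=\alpha\beta$.
\end{thm}
\begin{proof}
We begin by fixing constants. Let $n_0=\nu(8)$. By a theorem of G. A. Miller \cite{GM}, for every $j\geq2$ some finite group contains elements of orders $2$ and $q$ whose product has order $j$. Let $R$ be a common multiple of the orders of such groups for $2\leq j<n_0$. Letting the group act freely on $jR$ points, we see that a permutation consisting of $R$ cycles of length $j$ has the form $ab$ with $a^2=b^q=1$. Put
\[
M=2n_0+n_0^2R+1,\qquad n=\max\{n_0,\nu(M+8)\},\qquad L=8n(M+1).
\]
Apply Lemma \ref{marker} with this $L$ and $d=L+1$, so that $B=B_1$. Then apply Proposition \ref{key} to $\gamma_Z$ and $B$ with $d=2$, obtaining $Y_0\subset Z$ and a $2$-cycle $\sigma$.

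\emph{Step 1: a suitable section.}
By Lemma \ref{return} (2), $Y_1=Y_0\cup B\subset Z$ is a section for $\gamma$. The columns over $B$ have height greater than $L$ and cover $T$. Let $Y_2$ be the union of $Y_1$ and all columns over $Y_1$ of height less than $n_0$. Then $\ty{Y_2}\leq2n_0\ty{B}$.

For $2\leq j<n_0$, the $\gamma$-orbits of size $j$ missing $Y_1$ form a tower, with base $A_j$ say. As $B$ is $G$-full, $A_j$ has the type of a compact open subset of $B\times\N$, and hence that of $\{(x,i)\in B\times\N\mid i\leq f(x)\}$ for some non-negative $f\in C(B,\Z)$. Dividing $f$ by $R$ with remainder, we get $A_j=A_j'\sqcup A_j''$, where $A_j'$ is a disjoint union of $R$ clopen sets of the same type and $\ty{A_j''}\leq R\ty{B}$.

Let $Y$ be the union of $Y_2$ and the towers over the sets $A_j''$, and put $W=Y\cup\supp\sigma$. Then $Y_0\cup B\subset Y\subset Z$ and $\ty{W}\leq M\ty{B}$. The height $h(y)$ of a column over $Y$ is $1$ or at least $n_0$, and $h(y)>L$ for $y\in B$. We have $\gamma_Y\sigma=(\gamma_Z)_Y\sigma\in\cP_3$. By Lemma \ref{insert} (1), there are therefore elementary involutions $\tau_1,\dots,\tau_5$ supported in $W$ such that
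\begin{equation}\label{five}
\gamma_Y^{-1}=\tau_5\tau_4\tau_3\tau_2\tau_1.
\end{equation}

Let $X'$ be the union of the columns over $Y$. Outside $X'$, the support of $\gamma$ consists of towers of height at least $n_0$ and of the towers over the sets $A_j'$. The former are handled by Lemma \ref{gaps} with $\lvert F\rvert=1$. Each of the latter carries a copy of $S_{jR}$ in which $\gamma$ consists of $R$ cycles of length $j$. So the restriction of $\gamma$ to $X\setminus X'$ is a product of elementary elements of orders dividing $2$ and $q$. From now on we work in $X'$.

\emph{Step 2: an involution $\tau$ such that $\tau\gamma$ is elementary.}
Choose compact open $\widetilde G$-sets $V_1,\dots,V_M$ whose sources partition $W$ and whose ranges lie in $B$. For $0\leq i\leq7$ put
\[
J_i=\bigcup_{j=1}^M\gamma^{(8j+i)n}V_j.
\]
These are compact open $\widetilde G$-sets with source $W$, and their ranges are mutually disjoint subsets of $T$. Write $w_i=J_i(w)$ for $w\in W$, so that $w_{i+1}=\gamma^n(w_i)$. Let $\tau$ be the product of the following elementary involutions, which have mutually disjoint supports:
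\begin{itemize}
\item the $2$-cycle $J_7J_0^{-1}\cup J_0J_7^{-1}$, which exchanges $w_0$ and $w_7$;
\item the involutions $J_i\tau_iJ_i^{-1}$ for $1\leq i\leq5$;
\item the $2$-cycle formed by $\gamma_YYJ_6^{-1}$ and its inverse, which exchanges $y_6$ and $\gamma_Y(y)$ for $y\in Y$.
\end{itemize}
Thus $\tau$ is an elementary involution supported in $F=Y\cup r(J_0)\cup\dots\cup r(J_7)$.

We follow the trajectories of $\kappa=\tau\gamma$. The trajectory of $y\in Y$ climbs the column over $y$, except that whenever it would arrive at a point $w_0$, it arrives at $w_7$ instead. During this climb the accumulated arrow remains of the form $\gamma^ky$. On leaving the top of the column it arrives at $y_6$ instead of $\gamma_Y(y)$, and the accumulated arrow is then $J_6y$.

The trajectory of $w_6$, for any $w\in W$, passes at intervals of $n$ steps through
\[
w_6,\quad w_0,\quad(\tau_1(w))_1,\quad(\tau_2\tau_1(w))_2,\quad\dots,\quad(\tau_5\cdots\tau_1(w))_5.
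\]
By \eqref{five}, the arrow accumulated from $w_6$ to the last of these points belongs to $J_5\gamma_Y^{-1}J_6^{-1}$. If $w\notin Y$, then $n$ further steps lead back to $w_6$, and the total arrow is a unit. If $w\in Y$, then $n$ further steps lead to $w$ itself, and the arrow accumulated from $w_6$ is $(J_6w)^{-1}$.

Consequently the points of $Y$ and of $J_6(W\setminus Y)$ are regular for $\kappa$. The same description shows that every $\kappa$-orbit in $X'$ contains one of these points. Hence $\kappa$ is elementary on $X'$.

\emph{Step 3: factorization of $\kappa$.}
The set $F$ meets the $\kappa$-orbits in $X'$ as follows.
\begin{itemize}
\item The orbit of $w_6$ with $w\in W\setminus Y$ contains $7$ points of $F$, and all gaps equal $n$.
\item The orbit of $y\in Y\setminus B$ contains $8$ points of $F$. One gap is $h(y)$, which is $1$ or at least $\nu(8)$, and the other gaps equal $n$.
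\item The orbit of $y\in B$ contains in addition at most $M$ points of the form $w_7$. All gaps are at least $n$, by the definition of $J_i$ and because $h(y)>L=(8M+7)n+n$.
\end{itemize}
Lemma \ref{gaps} applies in each case. Decompose $X'$ into towers for $\kappa$ whose levels lie inside or outside $F$, and apply the lemma to each tower. We get $\kappa=\alpha_0\beta$ on $X'$, where $\alpha_0$ is an elementary involution supported outside $F$ and $\beta$ is elementary of order $q$. Then $\gamma=(\tau\alpha_0)\beta$ on $X'$, and $\tau\alpha_0$ is elementary of order $2$.
\end{proof}

\section{Optimal bounds}

In this section we show that the numbers in Section 5 cannot be lowered, and then state the results for the three classes of groupoids.

\subsection{Non-minimal examples}

Both examples use the same construction. Let $\Lambda$ be an infinite, finitely generated, residually finite group and let $\chi:\Lambda\to\Z$ be a homomorphism. Let $\Omega$ be the profinite completion of $\Lambda$, with Haar probability measure $\mu$. Then $\Lambda$ acts freely on the Cantor set $X=(\Z\cup\{\pm\infty\})\times\Omega$ by
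\[
\lambda(n,z)=(n+\chi(\lambda),\lambda z).
\]
Let $G$ be the transformation groupoid. An element of $[[G]]$ is described by its cocycle, a locally constant map $X\to\Lambda$. For $\lambda\in\ker\chi$, let $\lambda^+\in[[G]]$ act as $\lambda$ where $n\geq0$ and trivially elsewhere.

\begin{prop}\label{ex3}
There is a free action of $\Z^2$ on a Cantor set for which some element of $\ker I$ is not a product of two elements of finite order.
\end{prop}
\begin{proof}
Take $\Lambda=\Z^2$ with basis $e_1,e_2$, and let $\chi$ be the second coordinate. The commutator $\gamma=[e_1^+,e_2]$ lies in $\ker I$. It acts as $e_1$ on $S=\{0\}\times\Omega$ and trivially elsewhere. If it were a product of two elements of finite order, these could be taken in $[[G|S]]$ by Lemma \ref{insert} (1). However, $G|S$ is the transformation groupoid of $\Z e_1\curvearrowright\Omega$. Integrating the cocycle against $\mu$ gives a homomorphism $[[G|S]]\to\R$ which sends $\gamma$ to $1$, a contradiction.
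\end{proof}

For the second example, let $\Lambda$ be the nilpotent group $\Z^4\times\Z^3$ with the product
\begin{gather*}
(v,t)(v',t')=(v+v',\,t+t'+\psi(v,v')),\\
\psi(v,v')=(v_1v_2'-v_3v_4',\ v_1v_3',\ v_1v_4'),
\end{gather*}
and let $\chi(v,t)=v_2$. The elements $x_i=(e_i,0)$ satisfy $[x_1,x_2][x_3,x_4]=1$. For an element $\eta$ of the topological full group of $\Lambda\curvearrowright X$ or of $\Lambda\curvearrowright\Omega$, write its cocycle as $(v_\eta,t_\eta)$, with $v_\eta=(v^1_\eta,\dots,v^4_\eta)$. Then
\begin{equation}\label{cocycle}
v_{PQ}=v_P\circ Q+v_Q,\qquad t_{PQ}=t_P\circ Q+t_Q+\psi(v_P\circ Q,v_Q).
\end{equation}
The next lemma expresses the fact that the genus two relation above cannot be imitated by a commuting pair.

\begin{lem}\label{torus}
Let $P,Q$ be commuting elements of the topological full group of $\Lambda\curvearrowright\Omega$, and let $m$ be a probability measure on $\Omega$ invariant under $P$ and $Q$. Put
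\[
\Theta_{ij}(P,Q)=\int\left((v_P^i\circ Q)\,v_Q^j-(v_Q^i\circ P)\,v_P^j\right)dm.
\]
Then $\Theta_{12}(P,Q)=0$.
\end{lem}
\begin{proof}
The integral is affine and weak$^*$ continuous in $m$. So we may assume that $m$ is ergodic for the abelian group $H$ generated by $P$ and $Q$. By \eqref{cocycle}, $(g,h)\mapsto\int(v_g^i\circ h)v_h^j\,dm$ is a $2$-cocycle on $H$. Its antisymmetrization $\Theta_{ij}$ is therefore biadditive, and $\Theta_{ij}(P,Q)=n^{-2}\Theta_{ij}(P^n,Q^n)$.

By the mean ergodic theorem, $v_{P^n}/n$ converges in $L^2(m)$ to a $P$-invariant function. The limit is also $Q$-invariant, since $v_{P^n}\circ Q-v_{P^n}=v_Q\circ P^n-v_Q$ is uniformly bounded. So it is a constant $a\in\R^4$. Similarly $v_{Q^n}/n$ converges to a constant $b\in\R^4$. It follows that $\Theta_{ij}=\Theta_{ij}(P,Q)$ equals $a_ib_j-b_ia_j$, and hence
\[
\Theta_{12}\Theta_{34}-\Theta_{13}\Theta_{24}+\Theta_{14}\Theta_{23}=0.
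\]
On the other hand, integrating $t_{PQ}=t_{QP}$ and using \eqref{cocycle} gives $\Theta_{12}=\Theta_{34}$ and $\Theta_{13}=\Theta_{14}=0$. Thus $\Theta_{12}^2=0$.
\end{proof}

\begin{prop}\label{ex5}
For this $\Lambda$, the groupoid $G$ is principal and almost finite, and some element of $\ker I$ is not a product of four involutions.
\end{prop}
\begin{proof}
The box $F_n=\{0,\dots,n-1\}^4\times\{0,\dots,n^2-1\}^3$ is a set of left coset representatives for the subgroup $\Lambda_n=(n\Z)^4\times(n^2\Z)^3$. The $F_n$-translates of $(\Z\cup\{\pm\infty\})\times\overline{\Lambda_n}$ thus partition $X$ and define an elementary subgroupoid. On $F_n$, left multiplication by a fixed element changes $v$ by $O(1)$ and $t$ by $O(n)$. So $(F_n)_n$ is a F\o lner sequence and $G$ is almost finite.

The element $\gamma=[x_1^+,x_2][x_3^+,x_4^+]\in\ker I$ acts as $x_1[x_3,x_4]$ on $\{0\}\times\Omega$ and trivially elsewhere. Let $\bar\mu$ be the product of the counting measure on $\Z$ and $\mu$, which is an infinite $G$-invariant measure. On the normal subgroup of those $\eta\in[[G]]$ with $\supp\eta\subset\Z\times\Omega$, define
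\[
\Phi(\eta)=\int v^1_\eta\,d\bar\mu.
\]
This is a homomorphism with $\Phi(\gamma)=1$. It is invariant under conjugation by any $\xi\in[[G]]$, as one sees by integrating $v_{\xi\eta\xi^{-1}}\circ\xi=v_\xi\circ\eta+v_\eta-v_\xi$ over $\supp\eta$.

Suppose that $\gamma=\tau_1\tau_2\tau_3\tau_4$ with involutions $\tau_i\in[[G]]$. Put $P=\tau_1\tau_2$, $Q=\tau_3\tau_2$ and $\eta=[P,Q]$. Then $\eta=(\tau_1\tau_2\tau_3)^2=\gamma\cdot\tau_4\gamma\tau_4$, so $\Phi(\eta)=2$. Let $\Sigma=\{-k,\dots,k\}\times\Omega$ with $k$ large. From $PQ=\eta QP$ and \eqref{cocycle} we get
\begin{align*}
\Phi(\eta)&=\int_\Sigma(v^1_{PQ}-v^1_{QP})\,d\bar\mu\\
&=\int v^1_P\,(1_{Q(\Sigma)}-1_\Sigma)\,d\bar\mu-\int v^1_Q\,(1_{P(\Sigma)}-1_\Sigma)\,d\bar\mu.
\end{align*}
The last two integrands vanish unless $n$ is within a bounded distance of $\pm k$. There the cocycles of $P$ and $Q$ do not depend on $n$, and they agree with those of the restrictions $P_\pm,Q_\pm$ to $\{\pm\infty\}\times\Omega$. The sum of $(1_{Q(\Sigma)}-1_\Sigma)(n,Q_\pm(z))$ over $n$ near $\pm k$ equals $\pm v^2_{Q_\pm}(z)$, and similarly for $P$. Hence, with $m=\mu$,
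\[
\Phi(\eta)=\Theta_{12}(P_+,Q_+)-\Theta_{12}(P_-,Q_-).
\]
Since $\eta$ is trivial on $\{\pm\infty\}\times\Omega$, the elements $P_\pm$ and $Q_\pm$ commute. Lemma \ref{torus} gives $\Phi(\eta)=0$, a contradiction.
\end{proof}

\subsection{Minimal examples}

\begin{prop}\label{exmin}
For every minimal homeomorphism $\phi$ of a Cantor set, $\ker I$ contains an element of infinite order which is not a product of two involutions.
\end{prop}
\begin{proof}
Take an invariant probability measure $\mu$ and disjoint non-empty clopen sets $A,B$ with $\mu(A)\neq\mu(B)$. The element $\gamma=\phi_A\phi_B^{-1}$ has infinite order, and it lies in $\ker I$ by Lemma \ref{return} (3). Along a $\phi$-orbit, the iterates of $\gamma$ push the points of $A$ to $+\infty$ and the points of $B$ to $-\infty$, and fix all other points. An element $\xi$ of the topological full group has bounded displacement, so $\xi\gamma\xi^{-1}=\gamma^{-1}$ would imply $\xi(A)=B$. This is impossible, since $\xi$ preserves $\mu$. But a product of two involutions is conjugate to its inverse.
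\end{proof}

\begin{rem}\label{free}
Condition (N1) cannot be replaced by the comparison property used in \cite{L}. Let the free group on $a,b$ act on its profinite completion, with Haar measure $\mu$. The groupoid $G$ is minimal and principal. It has comparison, because any two clopen sets are unions of cosets of one open normal subgroup. Let $f$ be the Brooks quasimorphism \cite{B} which counts the occurrences of $ab$ minus those of $b^{-1}a^{-1}$ in a reduced word, and let $D$ be its defect. Following the averaging method of Gambaudo and Ghys \cite{GG}, let $\Phi(\eta)$ be the $\mu$-integral of $f$ composed with the cocycle of $\eta\in[[G]]$. Then $\Phi(1)=0$ and $\lvert\Phi(\eta\eta')-\Phi(\eta)-\Phi(\eta')\rvert\leq D$. Hence $\lvert\Phi\rvert\leq D$ on elements of finite order, and $\lvert\Phi\rvert\leq(2k-1)D$ on products of $k$ of them. Since $[a,b]^n\in\ker I$ and $\Phi([a,b]^n)=n$, no bound on the number of factors exists.
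\end{rem}

\subsection{Conclusions}

We now combine the theorems of Section 5 with Propositions \ref{classes} and \ref{amenable}.

\begin{cor}\label{main}
Suppose that $G$ is almost finite. Every element of $\ker I$ is a product of three elementary elements of $[[G]]$, and a product of five elementary involutions. In general neither number can be lowered, even if $G$ is principal and arbitrary elements of finite order, respectively arbitrary involutions, are allowed.
\end{cor}
\begin{proof}
Use Theorem \ref{three} and Propositions \ref{ex3} and \ref{ex5}. Free actions of $\Z^2$ on Cantor sets are almost finite by \cite[Lemma 6.3]{M12}.
\end{proof}

\begin{cor}\label{minimal}
Suppose that $G$ is minimal, and that it is either almost finite, or essentially principal and purely infinite. Let $\gamma\in\ker I$.
\begin{enumerate}
\item $\gamma$ is a product of two elementary elements of $[[G]]$.
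\item $\gamma$ is a product of three involutions in $\ker I$.
\item If $\gamma$ has infinite order, then for every $q\geq3$ it is the product of two elementary elements of orders $2$ and $q$.
\item If the isotropy groups of $G$ are torsion-free, then $\gamma=\alpha\beta$ for some $\alpha,\beta\in\ker I$ with $\alpha^2=\beta^3=1$.
\end{enumerate}
The numbers of factors in (1) and (2), and the range of $q$ in (3), are optimal.
\end{cor}
\begin{proof}
Every non-trivial element has $G$-full support. So (1) and (3) follow from Theorem \ref{two} (1) and Theorem \ref{orders}. In (2), either $\gamma$ is itself an involution or Theorem \ref{two} (2) applies. For (4), by (3) it remains to treat $\gamma$ of finite order, which is then elementary. Every cyclic permutation has the form $ab$ with $a^2=b^3=1$. This is clear in lengths $1$ and $2$, and the substitutions in the proof of Lemma \ref{gaps} produce every length $\geq3$ from $000$. Apply this to each tower. Optimality follows from Proposition \ref{exmin}.
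\end{proof}

For instance, (4) applies to every element of Thompson's group $V$. This is the topological full group of the groupoid of the full one-sided $2$-shift, whose isotropy groups are trivial or infinite cyclic and whose $H_1$ vanishes (\cite{M12,M15}).

\begin{cor}\label{exact}
Suppose that $G$ is principal and amenable. Let $1\neq\gamma\in[[G]]$ and $S=\supp\gamma$.
\begin{enumerate}
\item $\gamma$ is a product of three elements of finite order if and only if $I(\gamma)=0$ in $H_1(G)$.
\item $\gamma$ is a product of two elements of finite order if and only if its restriction to $S$ has index zero in $H_1(G|S)$.
\end{enumerate}
\end{cor}
\begin{proof}
Elements of finite order are elementary and so have index zero. Thus (1) follows from Theorem \ref{three}, and the `only if' part of (2) follows from Lemma \ref{insert} (1). The groupoid $G|S$ is again principal and amenable, and the support of $\gamma$ is its whole unit space. Theorem \ref{two} (1) for $G|S$ gives the `if' part.
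\end{proof}

\end{document}
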